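\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bps}{\mathsf n}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Positivity of Yukawa couplings]{Positivity of the Yukawa couplings of Calabi-Yau complete intersections of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus zero two-point Gromov-Witten invariants and BPS numbers, with powers of the hyperplane class as insertions, are positive in every degree for all but finitely many families of Calabi-Yau complete intersections in projective spaces. The proof turns the self-duality of the Picard-Fuchs operator into a renewal inequality for the Yukawa couplings.
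\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The count of rational curves on the quintic threefold by Candelas-de la Ossa-Green-Parkes \cite{CdGP} was soon extended to Calabi-Yau (CY) hypersurfaces of arbitrary dimension, by Greene-Morrison-Plesser \cite{GMP} and Jinzenji-Nagura \cite{JN}. In dimension $n$ there are $n-2$ Yukawa couplings in place of one. They are the non-constant entries of the quantum multiplication by the hyperplane class, and their coefficients are the genus zero two-point Gromov-Witten (GW) invariants.

After the multiple covers are removed, the numbers in the published tables \cite{GMP,KP,PZ} are positive integers. Their integrality is now a theorem. Their positivity is a different problem. They are virtual counts, and on other CY manifolds such counts do take negative values. We prove the following (see \S\ref{statement} for a version with bounds).

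\smallskip
\noindent{\bf Main Theorem}. {\sl For all but finitely many families of CY complete intersections in projective spaces, every Yukawa coupling has positive coefficients in all degrees, and the associated BPS numbers are positive.}

\subsection{Earlier developments}

The genus zero mirror theorem for complete intersections is due to Givental \cite{Gi} and Lian-Liu-Yau \cite{LLY}. We use it in the form given by Popa-Zinger \cite{PZ}, where the Yukawa couplings are ratios $I_p/I_1$ of series built from one hypergeometric function. The algebraic identities among the $I_p$ were proved by Zagier-Zinger \cite{ZZ} for hypersurfaces and by Popa \cite{Po} in general.

The BPS numbers in dimension at least four were defined by Klemm-Pandharipande \cite{KP}. Their integrality in genus zero was proved by Ionel-Parker \cite{IP}; see Beukers-Vlasenko \cite{BV} for a $p$-adic approach.

On positivity, the closest published work known to us concerns the mirror map. Krattenthaler-Rivoal \cite{KR} proved that the canonical coordinate $q(z)$ of a hypergeometric family has positive Taylor coefficients, and Bleau-Sheridan \cite{BS} conjectured extensions to several variables. These are statements on expansions in the algebraic coordinate $z$. To read off GW invariants one substitutes the inverse series $z(q)$, whose second coefficient is already negative, and the resulting cancellation grows exponentially with the degree. We know of no earlier proof of positivity in all degrees for a CY complete intersection of dimension at least four.

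\subsection{The Yukawa couplings}\label{statement}

Let $X\subset\PP^{n+r}$ be a smooth CY complete intersection of dimension $n\ge3$ and multidegree $(\ell_1,\dots,\ell_r)$, with all $\ell_i\ge2$. Let $H$ be the hyperplane class. We put
\[
N:=n+1=\sum_i(\ell_i-1),\qquad \Lambda:=\prod_i\ell_i^{\ell_i}.
\]
For $a,b\ge1$ with $a+b=n-1$, let $\langle H^a,H^b\rangle_d$ be the genus zero degree $d$ GW invariant of $X$. Following \cite{KP}, the BPS numbers $\bps_d(a,b)$ are defined by
\begin{equation}\label{bps}
d\,\langle H^a,H^b\rangle_d=\sum_{m\mid d}m\,\bps_m(a,b).
\end{equation}

Throughout, $\alpha$ runs over the multiset of the $N$ numbers $k/\ell_i$, $1\le k<\ell_i$. This multiset is invariant under $\alpha\mapsto1-\alpha$. Let $\theta=z\frac{d}{dz}$, and let
\[
F_0(w,z):=\sum_{d\ge0}f_d(w)z^d,\qquad f_d(w):=\prod_\alpha\prod_{k=0}^{d-1}\frac{w+\alpha+k}{w+1+k},\qquad f_d:=f_d(0).
\]
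The series $I_p\in1+z\RR[\![z]\!]$ are defined by
\begin{equation}\label{defI}
I_p(z):=F_p(0,z),\qquad F_{p+1}:=\Big(1+\frac{\theta}{w}\Big)\frac{F_p}{I_p}.
\end{equation}
The mirror map and the Yukawa couplings are
\[
q:=ze^{\varphi(z)},\qquad \varphi:=\frac{\partial_wF_0(0,z)}{I_0},\qquad K_p:=\frac{I_p}{I_1}=1+\sum_{d\ge1}K_{p,d}\,q^d .
\]
Note that $I_1=1+\theta\varphi$. The mirror theorem \cite[Theorem 2 and \S1.1]{PZ}, whose two variables are $z/\Lambda$ and $q/\Lambda$, states that
\begin{equation}\label{mirror}
d\,\langle H^a,H^b\rangle_d=\deg X\cdot\Lambda^d\,K_{a+1,d},\qquad a+b=n-1 .
\end{equation}
The numerator and the denominator of $\varphi$ converge at the conifold point $z=1$. We put $q_*:=e^{\varphi(1)}$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. For every $X$ as above with $n\ge n_0$, all $a,b\ge1$ with $a+b=n-1$, and all $d\ge1$,
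\[
d\cdot\frac{\prod_i(\ell_id)!}{(d!)^{\sum_i\ell_i}}\ \le\ \frac{q_*^{\,d}}{\deg X}\,\langle H^a,H^b\rangle_d\ \le\ \frac{2\Lambda^d}{d},
\qquad\text{and}\qquad \bps_d(a,b)>0 .
\]
\end{theorem}

There are finitely many multidegrees in each dimension, so this contains the Main Theorem. By the divisor equation, the case $a=1$ gives the positivity of the one-point invariants $\langle H^{n-2}\rangle_d$.

The theorem falls short of a complete answer in two respects. The constant $n_0$ is effective, but we have not computed it, and the families of dimension less than $n_0$ are not covered. We also do not treat three-point invariants in which no insertion is a divisor.

\subsection{The strategy of the proof}

The couplings satisfy $K_p=K_{N-p}$. We call $K_2$ and $K_3$ the \emph{outer} couplings, and $K_p$ with $4\le p\le N-4$ the \emph{inner} couplings.

When $N$ is large, the outer couplings and $q/z$ are exponentially close to $1$ on a large disc slit along $[1,\infty)$. Integrating along the slit, we show that their coefficients in $q$ and in $z$ agree up to the factor $q_*^{-d}$, with an error which is small uniformly in $d$.

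This argument does not reach the inner couplings. Their product has a pole at the conifold point, and they involve Wronskians of size comparable to $N$. We treat them algebraically. Dividing the Picard-Fuchs operator by its first order factors one at a time, we express $K_{p,d}$ as a convolution of the earlier coefficients with a kernel, minus a term which depends only on the mirror map. The kernel is non-negative up to order $d$ as soon as all the couplings are non-negative up to order $d-1$. By self-duality, the square of the associated renewal series dominates $1/(1-z)$. This forces $K_{p,d}$ to grow fast enough to absorb the negative term, and the induction on $d$ closes.

\smallskip
The paper is organized as follows. In \S\ref{sec:thms} we state Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. In \S\ref{sec:PF} we factor the Picard-Fuchs operator. In \S\ref{sec:outer} we prove Theorem \ref{thm2}, on the outer couplings, and in \S\ref{sec:inner} we prove Theorem \ref{thm3}, on the inner ones. In \S\ref{sec:finish} we deduce Theorem \ref{thm1} and Theorem \ref{main}.

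\section{The Main Theorems}\label{sec:thms}

We state three theorems: the bounds on all the couplings, the estimates on the outer couplings, and a criterion which passes from the outer couplings to the inner ones. The first follows from the other two.

\begin{convention}
Every series in $z$ is also regarded as a series in $q$. We write $g\succeq g'$ if all coefficients of $g-g'$ \emph{as a series in $q$} are non-negative. The symbols $\xi_d$, $Y_d$, $J_d$, $M_d$, $K_{p,d}$ denote coefficients of $q^d$.
\end{convention}

We introduce
\begin{gather*}
\partial:=q\frac{d}{dq}=\frac1{I_1}\theta,\qquad x:=\frac1{I_1},\qquad \xi:=1-x=\partial\varphi,\qquad B:=\partial\log I_0,\\
Y:=\frac1{1-z},\qquad \eps:=1-\frac1{I_0}\sum_{d\ge0}\frac{f_d}{d+1}z^d .
\end{gather*}

\begin{thm}[Positivity]\label{thm1}
For $N$ sufficiently large, $2\le p\le N-2$ and $d\ge1$, we have
\[
d^2f_d\le q_*^{\,d}\,K_{p,d}\le2 .
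\]
\end{thm}

\subsection{The outer couplings}

\begin{thm}\label{thm2}
For $N$ sufficiently large, we have
\begin{gather}
\xi\succeq B\succeq0,\qquad \xi\succeq N(B+\xi\eps),\label{O1}\\
K_2\succeq1,\qquad K_3\succeq1,\qquad zI_0K_2\succeq0 .\label{O2}
\end{gather}
Furthermore $1<q_*<2$, and for all $d\ge1$,
\begin{equation}\label{O3}
q_*^{\,d}\min(K_{2,d},K_{3,d})\ge d^2f_d,\qquad q_*^{\,d}\,\xi_d\le2\,\xi_1\,d\,\frac{f_d}{f_1},\qquad 1\le q_*^{\,d}\,Y_d\le2 .
\end{equation}
\end{thm}

\subsection{The inner couplings}

We define
\[
c(s)=\sum_{k=0}^Nc_ks^k:=\prod_\alpha\big(\alpha+(1-\alpha)s\big),\qquad \gamma_k(u):=\sum_{j=0}^{N-k}c_{k+j}u^j,
\]
and
\[
\rho(u):=\frac{\gamma_4(u)}{\gamma_4(1)},\qquad \lambda_d:=\prod_{m=2}^d\rho\Big(1-\frac1m\Big).
\]
Thus $1=\lambda_1\ge\lambda_2\ge\cdots>0$.

\begin{thm}\label{thm3}
Let $N\ge8$. Suppose that \eqref{O1} and \eqref{O2} hold, that all $Y_d$ are positive, and that
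\[
\Delta:=\sum_{m\ge2}\frac{m\,\xi_m}{\lambda_mY_{m-1}}<c_4-c_1 .
\]
Then for $4\le p\le N-4$ and $d\ge1$,
\[
K_{p,d}\ge(c_p-c_1-\Delta)\,\frac{\lambda_dY_{d-1}}{d}>0 .
\]
\end{thm}

Theorem \ref{thm3} is a statement on formal power series, and does not need $N$ to be large.

\section{Factorization of the Picard-Fuchs operator}\label{sec:PF}

\subsection{The polynomial $c(s)$}

We write $\eta:=f_1=c_0=\prod\alpha$.

\begin{lemma}\label{elem}
The sequence $c_0,\dots,c_N$ is positive and log-concave, $c_k=c_{N-k}$, and $c(1)=1$. Moreover $f_m/f_{m-1}=c(1-1/m)$, and
\[
\eta\le2^{-N},\qquad c(\tfrac12)\ge(\tfrac32)^N\eta,\qquad \eta\,c(\tfrac12)^{d-1}\le f_d\le\eta\Big(\frac2{d+1}\Big)^{N/2}\quad(d\ge1).
\]
\end{lemma}

\begin{proof}
The roots of $c$ are real and negative, so Newton's inequalities give log-concavity. The symmetry comes from $\alpha\mapsto1-\alpha$, and the formula for $f_m/f_{m-1}$ is immediate. The first two inequalities follow by multiplying
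\[
\alpha(1-\alpha)\le\tfrac14,\qquad \tfrac14(1+\alpha)(2-\alpha)\ge\tfrac94\,\alpha(1-\alpha)
\]
over all $\alpha$. For the last, note that $c(\frac12)\le c(1-\frac1m)\le e^{-N/2m}\le(\frac m{m+1})^{N/2}$ for $m\ge2$.
\end{proof}

In particular $c_0\le c_1\le\dots\le c_{\lfloor N/2\rfloor}$.

\subsection{Self-duality}

Let $\cL_p:=I_p^{-1}\theta\,I_{p-1}^{-1}\,\theta\cdots\theta\,I_0^{-1}$, an operator of order $p$. The identities \eqref{ZZ} below are those of \cite{ZZ,Po}. We recall the proof, since we need the factorization itself.

\begin{lemma}\label{factor}
We have $\cL_N=\theta^N-z\prod_\alpha(\theta+\alpha)$, and
\begin{equation}\label{ZZ}
I_0I_1\cdots I_N=Y,\qquad I_p=I_{N-p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\theta^N-z\prod(\theta+\alpha)$. Then $L(z^wF_0)=w^Nz^w$, while \eqref{defI} gives $\cL_p(z^wF_0)=w^pz^wF_p/I_p$. Hence $L-\cL_N$ annihilates the coefficients of $w^0,\dots,w^N$ in $z^wF_0$. These are $N+1$ linearly independent elements of $\RR[\![z]\!][\log z]$, and $L-\cL_N$ has order at most $N$. So $L=\cL_N$. Comparing the coefficients of $\theta^N$ gives the first identity.

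The power series annihilated by a product of the shape $\cL_p$, with factors in $1+z\RR[\![z]\!]$, are the multiples of $I_0$. By induction on the order, such a product determines its factors. The symmetry $\alpha\mapsto1-\alpha$ shows that the formal adjoint of $L$ is $(-1)^NL$. Taking adjoints reverses the order of the factors, which gives the second identity.
\end{proof}

\subsection{The division recursion}

For $0\le p\le N$ we define $D_p(u)$ by
\[
\cL_p\,z^w=w^pz^w\big(1-D_p(u)\big),\qquad u=1+\frac1w .
\]
It is a polynomial in $u$ of degree at most $p$, with coefficients in $q\RR[\![q]\!]$. We have
\begin{equation}\label{Dends}
D_N(u)=z\sum_kc_ku^{N-k},\qquad 1-D_p(1)=\frac1{I_0I_1\cdots I_p}.
\end{equation}
The relation $K_p\cL_p=\partial\cL_{p-1}$ reads $K_p(1-D_p)=(x+(u-1)\partial)(1-D_{p-1})$, that is,
\begin{equation}\label{star}
K_p-x=K_pD_p+(\partial-x)D_{p-1}-u\,\partial D_{p-1}.
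\end{equation}

Define $\Phi_{p,i}\in q\RR[\![q]\!]$, for $0\le i\le p\le N$, by $\Phi_{N,0}=z$, by $\Phi_{N,i}=0$ for $i>0$, and by
\begin{equation}\label{Phi}
\partial\Phi_{p-1,i}=K_p\Phi_{p,i}+(\partial-x)\Phi_{p-1,i-1},\qquad \Phi_{p-1,-1}:=0 .
\end{equation}

\begin{lemma}\label{division}
For $1\le p\le N$ and $d\ge1$ we have
\begin{gather}
D_p(u)=\sum_{i=0}^p\Phi_{p,i}\,\gamma_{N-p+i}(u),\label{DPhi}\\
K_{p,d}+\xi_d=[q^d]\big(K_pD_p(u)+\xi D_{p-1}(u)\big)\Big|_{u=1-1/d}.\label{conv}
\end{gather}
In particular $\xi_1=c_1$ and $K_{p,1}=c_p-c_1$.
\end{lemma}

\begin{proof}
Write $D_p=\sum_{k=0}^pE_{p,k}u^{p-k}$. For $k<p$, the coefficient of $u^{p-k}$ in \eqref{star} gives
\[
\partial E_{p-1,k}=K_pE_{p,k}+(\partial-x)E_{p-1,k-1}.
\]
Since $E_{N,k}=c_kz$, induction gives $E_{p,k}=\sum_{i\le k}c_{k-i}\Phi_{p,i}$. With $c_k=c_{N-k}$ this is \eqref{DPhi}.

Next, $\partial-x-u\partial=((1-u)\partial-1)+\xi$, and the first summand kills $q^d$ when $u=1-1/d$. This gives \eqref{conv}. Finally $\Phi_{p,0}=q+O(q^2)$ and $\Phi_{p,i}=O(q^2)$ for $i>0$. So $K_{p,1}+\xi_1=\gamma_{N-p}(0)=c_p$, and $K_1=1$ gives $\xi_1=c_1$.
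\end{proof}

\section{Expanding the outer couplings in the mirror coordinate}\label{sec:outer}

In this section we prove Theorem \ref{thm2}. We extract coefficients by integrating along a slit, as in singularity analysis \cite{FO}, and we keep the estimates uniform in $d$ and in the multidegree.

\begin{convention}
In this section $N$ is large, and each series stands for a family indexed by the multidegrees. We write $A\lesssim A'$ if $A\le CN^CA'$ for a constant $C$ which is independent of the multidegree and of all variables, in particular of $d$. We put
\[
\delta:=(5/6)^N,\qquad R:=\delta/\eta\ge(5/3)^N .
\]
A quantity which is $\lesssim\delta$ tends to $0$ uniformly as $N\to\infty$.
\end{convention}

We extend $f_d$ to real $y\ge1$ by
\[
f_y:=\prod_\alpha g_\alpha(y),\qquad g_\alpha(y):=\frac{\Gamma(y+\alpha)}{\Gamma(\alpha)\Gamma(y+1)}.
\]
Since $0\le-g_\alpha'/g_\alpha\le1/y$, we have
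\begin{equation}\label{regular}
f_{y'}\le(y/y')^Nf_y\qquad\text{for }1\le y'\le y .
\end{equation}

\subsection{Small series}

\begin{definition}
For $0\le k\le3$, let $\cA_k$ be the class of $h\in z\RR[\![z]\!]$ which extend holomorphically to $\{|z|<R\}\setminus[1,R)$, continuously up to the circle and up to each side of the slit, and which satisfy
\[
\sup|h|\lesssim\delta,\qquad \int_1^R|\im h(z+i0)|\,z^{-y}\,\frac{dz}z\lesssim y^kf_y\quad(y\ge1).
\]
We write $h\in\delta\cA_k$ if $\delta^{-1}h\in\cA_k$.
\end{definition}

Clearly $\cA_k\subset\cA_{k+1}$. Let $\Psi$ be a fixed convergent real power series in several variables, vanishing to second order at the origin. For a tuple $\mathbf h$ of elements of $\cA_k$ we have
\begin{equation}\label{quadratic}
\Psi(\mathbf h)\in\delta\cA_k,
\end{equation}
because $|\im\Psi(\mathbf h)|\le|\Psi(\mathbf h)-\Psi(\re\mathbf h)|\lesssim\delta\,|\im\mathbf h|$.

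Write $f_d(w)=f_d\sum_jh_j(d)w^j$, and put
\[
\sigma_j(d):=\sum_\alpha\sum_{k=0}^{d-1}\Big(\frac1{(\alpha+k)^j}-\frac1{(1+k)^j}\Big)>0 .
\]
Then $h_0=1$ and
\begin{equation}\label{hj}
h_1=\sigma_1,\qquad h_2=\tfrac12(\sigma_1^2-\sigma_2),\qquad h_3=\tfrac16(\sigma_1^3-3\sigma_1\sigma_2+2\sigma_3).
\end{equation}
As $1/\alpha\le N+1$, we have $\sigma_j(d)\le\sigma_j(\infty)\lesssim1$ for $j\le3$. The \emph{basic series} are
\[
Z_{ij}:=\sum_{d\ge1}d^ih_j(d)f_d\,z^d\quad(0\le i,j\le3),\qquad Z^\flat:=\sum_{d\ge1}\frac{f_d}{d+1}z^d .
\]

\begin{lemma}\label{basic}
We have $Z_{ij}\in\cA_i$ and $Z^\flat\in\cA_0$.
\end{lemma}

\begin{proof}
We say that a function $\mu(y)$, $y\ge1$, \emph{has bound} $\beta(y)$ if $\mu(y)=\int s^y\,d\nu(s)$ for a signed measure $\nu$ on $(0,1]$ with $\int s^y\,d|\nu|\le\beta(y)$. Bounds add under sums. They multiply under products, by multiplicative convolution of measures.

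By Euler's beta integral, $g_\alpha$ comes from a positive measure, so it is its own bound. The same holds for $1/(y+1)$. Next, $y\,g_\alpha g_{1-\alpha}$ is a constant multiple of
\[
r_\alpha(y):=\frac{\Gamma(y+\alpha)\Gamma(y+1-\alpha)}{\Gamma(y)\Gamma(y+1)}
=\exp\Big(-\int_0^\infty e^{-yt}\,\frac{(1-e^{-\alpha t})(1-e^{-(1-\alpha)t})}{t(1-e^{-t})}\,dt\Big).
\]
Expanding the exponential, we see that $r_\alpha$ has bound $1/r_\alpha$. Since $r_\alpha(y)\ge\Gamma(1+\alpha)\Gamma(2-\alpha)\ge\Gamma(\frac32)^2>\frac34$, it has bound $2r_\alpha$. The multiset of the $\alpha$ contains $\lfloor N/2\rfloor\ge5$ disjoint pairs $\{\alpha,1-\alpha\}$. Hence $y^if_y$ has bound $2^iy^if_y$ for $i\le5$. Finally, $\sigma_j$ is interpolated by
\[
\sigma_j(y)=\sum_\alpha\int_0^\infty\frac{t^{j-1}}{(j-1)!}\,\frac{e^{-\alpha t}-e^{-t}}{1-e^{-t}}\,(1-e^{-yt})\,dt,
\]
which has bound $2\sigma_j(\infty)\lesssim1$.

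Let $h=\sum_{d\ge1}\mu(d)z^d$ be $Z_{ij}$, or $Z^\flat$ with $i=0$. By the above, $\mu(y)$ and $y^2\mu(y)$ come from measures $\nu_0$ and $\nu_2$, with bounds $\lesssim y^if_y$ and $\lesssim y^{i+2}f_y$. Then
\[
h(z)=\int\mathrm{Li}_2(sz)\,d\nu_2(s).
\]
The dilogarithm is continuous up to each side of $[1,\infty)$, and $|\mathrm{Li}_2(\zeta)|\le C|\zeta|$. This gives the required extension of $h$, with $\sup|h|\lesssim Rf_1=\delta$. For $z\ge1$ we have $\im h(z+i0)=\pi\int\log^+(sz)\,d\nu_2$, and so
\[
\frac1\pi\int_1^\infty\im h(z+i0)\,z^{-d}\,\frac{dz}z=\mu(d)\qquad(d\ge1).
\]
A finite signed measure on $[0,1]$ is determined by its moments. Therefore $\frac1\pi\im h\,\frac{dz}z$ corresponds to $\nu_0$ under $s=1/z$, and the bound for $\nu_0$ is the required integral estimate.
\end{proof}

\subsection{From $z$ to $q$}

By Lemma \ref{basic} and \eqref{quadratic}, we have $\varphi=Z_{01}/(1+Z_{00})\in\cA_0$ and $I_1-1=\theta\varphi\in\cA_1$.

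\begin{lemma}\label{transfer}
Let $1\le k\le3$. Suppose that $h^\circ\in\cA_k$ and $h-h^\circ\in\delta\cA_k$. Then for $d\ge2$,
\[
\big|\,q_*^{\,d}\,[q^d]h-[z^d]h^\circ\big|\lesssim\delta\,d^kf_d .
\]
\end{lemma}

\begin{proof}
Put $g=hI_1$ and $\psi=\varphi-\varphi(1)$. Then $g-h^\circ\in\delta\cA_k$. Since $dq/q=I_1\,dz/z$, the difference to be estimated is the coefficient of $z^d$ in $G:=ge^{-d\psi}-h^\circ$. By Cauchy's formula it equals
\[
\frac1\pi\int_1^R\im G(z+i0)\,z^{-d}\,\frac{dz}z+\frac1{2\pi i}\oint_{|z|=R}G\,z^{-d}\,\frac{dz}z .
\]

On the circle we have $|G|\lesssim\delta\,2^d$. By Lemma \ref{elem}, $R\,c(\frac12)\ge(5/4)^N$, so
\[
\delta R^{-d}=\eta R^{1-d}\le(4/5)^{N(d-1)}f_d .
\]
As $d\ge2$, the circle contributes $\lesssim\delta f_d$.

On the slit we have $\psi(z)=\int_1^z(I_1-1)\frac{dz}z$, so $|\psi|\lesssim\delta\log z$. In particular $e^{d|\psi|}\le z^{d/2N}$. Using $d\log z\le2Nz^{d/2N}$, we get
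\[
|e^{-d\psi}-1|\lesssim\delta\,z^{d/N},\qquad |\im e^{-d\psi}|\le d\,|\im\varphi|\,z^{d/N}.
\]
It follows that
\[
|\im G|\lesssim|\im(g-h^\circ)|+\delta\,z^{d/N}\big(|\im g|+d\,|\im\varphi|\big).
\]
We apply the integral estimates in the definition of $\cA_k$, with $y=d$ for the first term and $y=d(1-1/N)\ge1$ for the others. By \eqref{regular}, $f_{d(1-1/N)}\le4f_d$. So the slit contributes $\lesssim\delta(d^k+d)f_d$.
\end{proof}

\subsection{Finish the proof of Theorem \ref{thm2}}

We have $\theta Z_{ij}=Z_{i+1,j}$. It follows from \eqref{defI} that, for $p\le3$, the series $I_p$ is a fixed rational function of the $Z_{ij}$ with $i,j\le p$, regular at the origin. We compute its linear part. To first order in the $Z_{ij}$, the step $F_p\mapsto F_{p+1}$ acts on the coefficient $g(w)$ of $z^d$ by
\[
g\longmapsto\frac{g-g(0)}{s},\qquad s=\frac w{w+d}.
\]
So the coefficient of $z^d$ in the linear part of $I_p-1$ is $[s^p]\,f_d\big(\frac{ds}{1-s}\big)$. For $p=0,1,2,3$ this is $f_d$ times
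\[
1,\qquad dh_1,\qquad d^2h_2+dh_1,\qquad d^3h_3+2d^2h_2+dh_1 .
\]
For $d=1$ we have $f_1(\frac s{1-s})=c(s)$. Thus
\begin{equation}\label{csmall}
c_1=\eta\,\sigma_1(1),\qquad c_2=\eta\,\big(h_2(1)+h_1(1)\big),\qquad c_0+c_1+c_2+c_3\lesssim\eta .
\end{equation}

By \eqref{quadratic}, Lemma \ref{transfer} applies to each series $h$ in the following table, with $h^\circ$ its linear part. For the third row, note that $\eps=(Z_{00}-Z^\flat)/(1+Z_{00})\in\cA_0$, so $\xi\eps\in\delta\cA_1$.
\[
\begin{array}{c|c|c}
h&k&[z^d]h^\circ/f_d\\ \hline
\xi&1&d\,\sigma_1\\
B&1&d\\
\xi-N(B+\xi\eps)&1&d\,(\sigma_1-N)\\
J:=q/z-1=e^\varphi-1&1&\sigma_1\\
K_2-1&2&d^2h_2\\
e^{-\varphi}I_0K_2-1&2&d^2h_2+1-\sigma_1\\
K_3-1&3&d^3h_3+2d^2h_2
\end{array}
\]
For $d=1$ we have $[q]h=[z]h^\circ$ exactly, and $|q_*-1|\lesssim\delta$.

We next bound the entries. The mean of the $\alpha$ is $\frac12$, so by convexity
\[
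\sigma_1(1)\ge N,\qquad \sigma_1(d)\ge\tfrac76N\quad(d\ge2).
\]
From $\alpha+k\ge\alpha(1+k)$ we get $\sigma_1(d)\le\frac{\pi^2}6\sigma_1(1)$. Let $\ell=\max_i\ell_i$. Then $\sigma_2\le(\ell+1)\sigma_1$, and $\sigma_1\ge\max\big(N,\ell(\log\ell-1)\big)$. Separating the cases $\ell\le\sqrt N$ and $\ell>\sqrt N$, we see that $\sigma_2\le\sigma_1^2/6$ for $N$ large. By \eqref{hj},
\begin{equation}\label{hbig}
h_2\ge\sigma_1^2/3,\qquad h_3\ge\sigma_1^3/12 .
\end{equation}
Hence for $d\ge2$, in every row but that of $J$, the last entry is at least $d^k$, and
\[
q_*^{\,d}\,[q^d]h=(1+o(1))\,[z^d]h^\circ\qquad(N\to\infty)
\]
uniformly in $d$. For $d=1$ all the entries are non-negative. This proves \eqref{O1}, \eqref{O2}, and the first two inequalities of \eqref{O3}.

It remains to estimate $Y_d$. Since $\partial\varphi=\xi\succeq0$, we have $J\succeq0$. The table and Lemma \ref{elem} give
\[
\sum_{d\ge1}d\,J_d\,q_*^{\,d}\lesssim\sum_{d\ge1}d^2f_d\lesssim\eta .
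\]
On $[0,1]$ the function $q(z)$ increases from $0$ to $q_*$, because $I_1>0$ there. So the identity $1+J(q(z))=q(z)/z$ persists up to $z=1$. It gives $q_*=1+J(q_*)$, and in particular $1<q_*<2$. We can therefore factor
\[
1+J-q=\Big(1-\frac q{q_*}\Big)(1-V),\qquad V:=\sum_{k\ge1}q^k\sum_{j>k}J_j\,q_*^{\,j-k}\succeq0,
\]
with $V(q_*)\lesssim\eta$. Then
\[
Y-1=\frac q{1+J-q}=\frac q{(1-q/q_*)(1-V)}
\]
shows that $q_*\le q_*^{\,d}Y_d\le q_*/(1-V(q_*))\le2$ for $d\ge1$. This proves Theorem \ref{thm2}.\qed

\section{From the outer couplings to the inner couplings via renewal}\label{sec:inner}

In this section we prove Theorem \ref{thm3}, and we assume its hypotheses throughout. An operator on $\RR[\![q]\!]$ is called \emph{positive} if it preserves the relation $\succeq0$.

\subsection{The first three divisions}

The recursion \eqref{Phi} starts from $z=q-c_1q^2+\cdots$, which has a negative coefficient. We show that all negative coefficients have disappeared after three steps.

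\begin{lemma}\label{top}
We have $K_{N-2}\,\Phi_{N-2,i}\succeq0$ for $0\le i\le N-2$.
\end{lemma}

\begin{proof}
Let $U=zI_0$, so that $\partial(Ug)=U\cdot(\partial+x+B)g$. We introduce the operators
\[
T:=(\partial+x+B)^{-1}=\big(\partial+1-(\xi-B)\big)^{-1},\qquad S:=T\circ(\partial+B).
\]
Both are positive by \eqref{O1}. The definition of $\eps$ says that $\theta(U(1-\eps))=U$, that is, $1-\eps=T(x)$. Hence
\begin{equation}\label{epseq}
\eps=T(B)\succeq0,\qquad (\partial+B)\eps=B-\eps+\xi\eps .
\end{equation}

By Lemma \ref{factor}, $K_N=xI_0$, $K_{N-1}=1$ and $K_{N-2}=K_2$. So \eqref{Phi} gives
\[
\Phi_{N-1,i}=U\cdot S^i(1-\eps),\qquad \Phi_{N-2,i}=U\cdot\sum_{j=0}^iS^{i-j}\,T\,S^j(1-\eps).
\]
If $g\succeq0$ has no constant term, then $g\preceq(\partial+B)g$, and so $T(g)\preceq S(g)$. We apply this to $g=S^j(\eps)$, and we discard the non-negative terms $S^{i-j}TS^j(1)$ with $j\ge1$. We obtain
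\[
\Phi_{N-2,i}/U\succeq S^i\big(T(1)-(i+1)S(\eps)\big).
\]
Now $T(1)=1+T(\xi-B)$, and $S(\eps)\preceq T(B+\xi\eps)$ by \eqref{epseq}. As $i+1\le N-1$, \eqref{O1} gives
\[
T(1)-(i+1)S(\eps)\succeq1+T\big(\xi-N(B+\xi\eps)\big)\succeq0 .
\]
Thus $\Phi_{N-2,i}/U\succeq0$. Since $K_2U\succeq0$ by \eqref{O2}, the lemma follows.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{kernel}
Let $d\ge1$, and suppose that $K_j\succeq1$ modulo $q^d$ for all $2\le j\le N-2$. Let $1\le P\le N-4$ and $u\in[0,1]$. Then modulo $q^{d+1}$,
\[
D_{P-1}(u)\succeq0,\qquad D_P(u)\succeq\rho(u)\,D_P(1)\succeq0 .
\]
\end{lemma}

\begin{proof}
On series without constant term, $\partial^{-1}$ and $\partial-x=(\partial-1)+\xi$ preserve $\succeq0$. By Lemma \ref{top} and \eqref{Phi}, all $\Phi_{N-3,i}$ are $\succeq0$. The coefficients of $K_j\Phi_{j,i}$ up to order $d$ involve those of $K_j$ only up to order $d-1$. So descending induction on $j$ gives $\Phi_{j,i}\succeq0$ modulo $q^{d+1}$, for all $i\le j\le N-3$.

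By \eqref{DPhi}, it remains to show that $\gamma_k(u)\ge\rho(u)\gamma_k(1)$ for $4\le k\le N$. Put $c_{N+1}=0$. The sequences $u^j$ and $c_{k+1+j}/c_{k+j}$ are non-increasing in $j$, the second by log-concavity. Chebyshev's sum inequality with the weights $c_{k+j}$ gives
\[
\gamma_{k+1}(u)\,\gamma_k(1)\ge\gamma_k(u)\,\gamma_{k+1}(1).
\]
Thus $\gamma_k(u)/\gamma_k(1)$ is non-decreasing in $k$.
\end{proof}

The next lemma bounds the renewal series of this kernel from below. It combines self-duality with the supermultiplicativity of renewal sequences (cf.\ \cite{Ki}).

\begin{lemma}\label{renewal}
Keep the assumption of Lemma \ref{kernel}, and let $N/2\le P\le N-4$. Put $M:=1/(1-D_P(1))$. Then $M\succeq0$ modulo $q^{d+1}$, and for $1\le m\le d$,
\[
M_{d-m}M_{m-1}\le M_{d-1},\qquad M_{m-1}\ge Y_{m-1}/m .
\]
\end{lemma}

\begin{proof}
The number $M_k$ is a sum, over the compositions of $k$, of products of coefficients of $D_P(1)$. These are non-negative for $k\le d$. Concatenating compositions, we get $M_iM_j\le M_{i+j}$ for $i+j\le d$.

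By \eqref{Dends} we have $M=I_0\cdots I_P$. With $p=N-P$, the identities \eqref{ZZ} give $Y=M\cdot I_0\cdots I_{p-1}$, and hence
\[
M^2=Y\cdot I_pI_{p+1}\cdots I_P .
\]
Each factor $I_j=K_j/(1-\xi)$ on the right is $\succeq1$ modulo $q^d$. Therefore
\[
Y_{m-1}\le\sum_{i+j=m-1}M_iM_j\le m\,M_{m-1}.\qedhere
\]
\end{proof}

\subsection{Finish the proof of Theorem \ref{thm3}}

We use induction on $d$, for all $p$ at once. By \eqref{O2} and the induction hypothesis, the assumption of Lemma \ref{kernel} holds. By symmetry we may suppose that $4\le p\le N/2$. We put $P=N-p$, so that $K_p=K_P$, and we write $D_P(1)=\sum_{j\ge1}\beta_jq^j$.

Let $2\le m\le d$. We apply \eqref{conv} to $K_P$ at order $m$. By Lemma \ref{kernel}, after discarding non-negative terms,
\[
K_{p,m}\ge\rho\Big(1-\frac1m\Big)\sum_{j=1}^{m-1}\beta_j\,K_{p,m-j}-\xi_m .
\]
Put $k_m=K_{p,m}/\lambda_m$. Since $\lambda_{m-j}\ge\lambda_{m-1}$ and $k_{m-j}\ge0$, we obtain the renewal inequality
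\[
k_m\ge\sum_{j=1}^{m-1}\beta_j\,k_{m-j}-\frac{\xi_m}{\lambda_m}.
\]
Together with $k_1=c_p-c_1$, it says that modulo $q^{d+1}$,
\[
\big(1-D_P(1)\big)\sum_{m\ge1}k_mq^m\ \succeq\ (c_p-c_1)\,q-\sum_{m\ge2}\frac{\xi_m}{\lambda_m}q^m .
\]
We multiply by $M$ and take the coefficient of $q^d$. By Lemma \ref{renewal},
\begin{align*}
k_d&\ge(c_p-c_1)M_{d-1}-\sum_{m=2}^d\frac{\xi_m}{\lambda_m}M_{d-m}\\
&\ge M_{d-1}\Big(c_p-c_1-\sum_{m=2}^d\frac{\xi_m}{\lambda_mM_{m-1}}\Big)
\ \ge\ \frac{Y_{d-1}}d\,(c_p-c_1-\Delta).
\end{align*}
In the last step we used $c_p\ge c_4>c_1+\Delta$. This completes the induction.\qed

\section{Positivity of the Gromov-Witten and BPS numbers}\label{sec:finish}

\subsection{Proof of Theorem \ref{thm1}}

To apply Theorem \ref{thm3} we need a lower bound for $\lambda_d$.

\begin{lemma}\label{lambda}
For $N$ sufficiently large, $\lambda_d\ge d^{7/2}f_d/\eta$ for all $d\ge1$.
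\end{lemma}

\begin{proof}
For $\frac12\le u\le1$, put $\tau(u)=c(u)^{-1}\sum_{k\le3}c_ku^k$. Then
\[
\rho(u)=u^{-4}c(u)\,\frac{1-\tau(u)}{1-\tau(1)},\qquad \tau(u)\le\frac{\tau(1)}{c(u)}.
\]
By convexity $1-c(u)\le c'(1)(1-u)=\frac N2(1-u)$. By \eqref{csmall} and Lemma \ref{elem}, $\tau(1)/c(\frac12)\lesssim(2/3)^N$. So for $N$ large,
\[
\frac{1-\tau(u)}{1-\tau(1)}\ge1-\frac{N\tau(1)}{c(\frac12)}(1-u)\ge\frac{1+u}2\ge u^{1/2}.
\]
Thus $\rho(u)\ge u^{-7/2}c(u)$. We take $u=1-1/m$, for which $c(u)=f_m/f_{m-1}$, and multiply over $2\le m\le d$.
\end{proof}

Let $N$ be large. By Theorem \ref{thm2} and Lemma \ref{lambda},
\[
\Delta\le2c_1\sum_{m\ge2}m^{-3/2}<4c_1 .
\]
By \eqref{csmall} and \eqref{hbig}, $c_4\ge c_2\ge\frac N3c_1\ge10c_1$. So Theorem \ref{thm3} applies. For $4\le p\le N-4$ it gives
\[
q_*^{\,d}K_{p,d}\ge\frac{5c_1}\eta\,d^{5/2}f_d\ge d^2f_d .
\]
For $p=2,3,N-3,N-2$ the lower bound is in \eqref{O3}.

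We now know that $I_j\succeq1$ for all $j$. Indeed $\partial\log I_0=B\succeq0$, $I_1=1/(1-\xi)$, and $I_j=K_jI_1$. Hence $K_p\preceq I_p\preceq Y$ by \eqref{ZZ}, and the upper bound follows from \eqref{O3}.\qed

\subsection{Proof of Theorem \ref{main}}

We have $\Lambda^df_d=\prod_i(\ell_id)!/(d!)^{\sum\ell_i}$. So the bounds on the GW invariants follow from \eqref{mirror} and Theorem \ref{thm1}. They give $\bps_1(a,b)>0$.

Let $d\ge2$. M\"obius inversion in \eqref{bps} and Theorem \ref{thm1} give
\[
\frac{d\,\bps_d(a,b)}{\deg X}\ge\Lambda^dK_{a+1,d}-\sum_{m\le d/2}\Lambda^mK_{a+1,m}\ge d^2\,2^{-d}\Lambda^df_d-d\,\Lambda^{d/2}.
\]
The ratios $f_m/f_{m-1}$ increase with $m$, so $f_d\ge f_2^{d/2}$. Moreover
\[
\Lambda f_2=\prod_i\frac{(2\ell_i)!}{(2\ell_i)^{\ell_i}}\ge\Big(\frac32\Big)^N,
\]
because $(2\ell)!/(2\ell)^\ell$ equals $\frac32$ for $\ell=2$, and is multiplied by at least $5/e>\frac32$ when $\ell$ increases by one. Hence $\Lambda^df_d\ge(3/2)^{Nd/2}\Lambda^{d/2}>2^d\Lambda^{d/2}$, and $\bps_d(a,b)>0$.\qed

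\appendix

\section{Low degree invariants}

We test Lemma \ref{division}, which holds in every dimension, against two known numbers. These checks are not used in the proofs.

For the septic fivefold we have $N=6$, $7^6c_1=8028$ and $7^6c_3=42881$. Then \eqref{mirror} gives
\[
\langle H^2,H^2\rangle_1=7\cdot7^7(c_3-c_1)=1707797,
\]
in agreement with the table in \cite{PZ}.

For the quintic threefold we have $N=4$. We multiply each coefficient of $q^d$ in $K_p$, $D_p$ and $\xi$ by $5^{5d}$. Then $K_{2,1}=575$ and $\xi=770\,q+249850\,q^2+\cdots$, while \eqref{Phi} and \eqref{DPhi} give
\[
D_2(\tfrac12)=1760\,q-425875\,q^2+\cdots,\qquad D_1(\tfrac12)=830\,q+\cdots .
\]
By \eqref{conv},
\[
K_{2,2}=-425875+575\cdot1760+770\cdot830-249850=975375 .
\]
This equals $(2875+2^3\cdot609250)/5$, as required by the numbers of lines and conics.

\section{List of symbols}

\begin{center}
\begin{tabular}{cp{0.74\textwidth}}
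$N$ & $\dim X+1$, the order of the Picard-Fuchs operator\\
$\theta,\ \partial$ & the derivations $z\frac d{dz}$ and $q\frac d{dq}$\\
$f_d,\ \eta$ & the coefficients of $I_0$ in $z$, and $\eta=f_1$\\
$q_*$ & the value of the mirror coordinate at the conifold point\\
$K_p$ & the Yukawa coupling $I_p/I_1$\\
$x,\ \xi,\ B,\ Y$ & the series $1/I_1$, $1-x$, $\partial\log I_0$ and $1/(1-z)$\\
$c_k$ & the coefficients of $\prod(\alpha+(1-\alpha)s)$\\
$D_p,\ \Phi_{p,i}$ & the symbol of $\cL_p$ with its classical part removed, and its components\\
$\cA_k$ & the class of small series whose coefficients have order $d^kf_d$\\
$M$ & the renewal series $I_0I_1\cdots I_P$
\end{tabular}
\end{center}

\end{document}
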